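\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TR}{\mathbf{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}

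\title{The handlebody group and the rational images\\ of all the Johnson homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be the handlebody group of genus $g$ and let $(J_k)_{k\geq1}$ be the Johnson filtration. For every $k$ and every $g\geq 3k$, we determine the image of $\A\cap J_k$ under the Johnson homomorphism $\tau_k$ up to finite index. Rationally, it is the common kernel of a sequence of Lagrangian traces, one for each loop degree. For $k\geq3$, these traces identify $\tau_k(J_k)/\tau_k(\A\cap J_k)$, tensored with $\Q$, with the space of all connected Jacobi diagrams of degree $k$ colored by the homology of the handlebody. The traces known so far are insufficient in every degree $k\geq 4$. We also compute the rational images of the Goeritz group of $S^3$, and show that the graded Lie algebras of both groups are stably generated in degree one.
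\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and notations}

Let $V$ be a handlebody of genus $g$, standardly embedded in $S^3$, and let $\Sigma$ be its boundary with an open disk removed. We write $\M$ for the mapping class group of $\Sigma$ relative to $\partial \Sigma$. The classes which extend to $V$ form the handlebody group $\A$, and those which extend to the outer handlebody form a conjugate subgroup $\B$. The intersection $\G=\A\cap\B$ is the Goeritz group.

Coefficients are rational throughout the paper. We set $H:=H_1(\Sigma;\Q)$ and call $\omega$ the intersection form. Let $A$ and $B$ be the Lagrangians which die in the inner and in the outer handlebody, respectively. Thus $H=A\oplus B$ and $B\simeq H_1(V;\Q)$. A system of meridians and parallels gives bases $(a_i)$ of $A$ and $(b_i)$ of $B$ with $\omega(a_i,b_j)=\delta_{ij}$.

The lower central series of a group is denoted by $\Gamma_k$. The term $J_k$ of the Johnson filtration is the kernel of the action of $\M$ on $\pi/\Gamma_{k+1}\pi$, where $\pi=\pi_1(\Sigma)$, and $\I=J_1$ is the Torelli group. The Johnson homomorphism $\tau_k$ embeds $J_k/J_{k+1}$ in the space $D_k(H)$ of symplectic derivations of degree $k$ of the free Lie algebra on $H$. For a subgroup $G$ of $\M$ we put
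\[ \fm_k(G):=\tau_k(G\cap J_k)\otimes\Q\subset D_k(H),\qquad \fm_k:=\fm_k(\M). \]
Then $\bigoplus_k\fm_k(G)$ is a graded Lie algebra. Our purpose is to compute it for $G=\A$ and $G=\G$.

The groups $\tau_k(\A\cap J_k)$ are known for $k\leq 3$. Morita \cite{mor} computed the first one. Levine \cite{lev} asked whether, in general, an element of $\operatorname{Im}(\tau_k)$ comes from $\A$ as soon as it vanishes in $D_k(H/A)$. Faes \cite{faes} showed that this fails for $k=2$. He found a further obstruction, a Lagrangian trace with values in $S^2(H/A)$, and proved that there is no other one when $g\geq4$. He then proved that Lagrangian traces give obstructions in all degrees \cite{faes2}. In degree $3$, Riba \cite{riba} introduced an antisymmetric Lagrangian trace, and Faes and Riba \cite{fr} obtained $\tau_3(\A\cap J_3)$ for $g\geq6$. The papers \cite{faes,fr} also treat the Goeritz group in these degrees. To our knowledge, neither image has been determined for any $k\geq4$, even rationally. (The Johnson homomorphisms of the handlebody group studied in \cite{hm2} belong to a different filtration.)

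We treat all degrees at once. Let $\C_k(B)$ be the space of connected Jacobi diagrams with $k$ trivalent vertices and with legs colored by $B$. For $k\geq3$ and $g\geq 3k$, our main result (Theorem \ref{main}) is an exact sequence
\[ 0\longrightarrow \tau_k(\A\cap J_k)\otimes\Q\longrightarrow \tau_k(J_k)\otimes\Q\xrightarrow{\ \TR^A\ }\C_k(B)\longrightarrow0 . \]
For $k=2$ the same holds once the theta graph is removed from the target. The tree part of $\TR^A$ is Levine's obstruction, and its one-loop part extends the degree $2$ trace of \cite{faes}. The parts with more loops are needed for every $k\geq4$. We also show that $\fm_k(\A)$ is spanned by iterated brackets of elements of $\fm_1(\A)$. The corresponding results for the Goeritz group are in Theorem \ref{goeritz}. In particular $\fm_k(\G)=\fm_k(\A)\cap\fm_k(\B)$, which answers, rationally and stably, a question left open in \cite[Section 6]{faes}. We obtain no information about torsion, so the integral statements of \cite{faes,fr} remain finer in degrees $2$ and $3$.

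The first step is to construct $\TR^A$ and to show that it vanishes on $\fm_k(\A)$. Faes used the Casson invariant for this purpose, and we use instead the LMO functor of Cheptea, Habiro and Massuyeau \cite{chm,hm}. We also rely on the stable comparison between the lower central series of $\I$ and the Johnson filtration. It is due to Hain \cite{hain}, to Kupers and Randal-Williams \cite{krw}, and in its final form to Naef and Willwacher, in the preprint \cite{nw} based on \cite{fnw}. The second step, which is the main new argument, is to prove that there is no other obstruction. We regard $B$-colored diagrams as a module over the Torelli Lie algebra and find a presentation of this module. An induction reduces this to three computations in degree $2$.

Section \ref{sec2} collects the results that we quote. In Section \ref{sec3} we define the traces, give formulas for them and prove that they vanish on the handlebody group. Section \ref{sec4} contains the computation for $\A$ and its consequences for Levine's question. Section \ref{sec5} deals with $\G$.

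\section{Images of the Johnson homomorphisms and Jacobi diagrams}\label{sec2}

\subsection{The algebra of Jacobi diagrams}

A \emph{Jacobi diagram} is a finite uni-trivalent graph, with a cyclic order at each trivalent vertex, in which every component contains a trivalent vertex. The univalent vertices are called \emph{legs}. From now on, a \emph{vertex} is a trivalent vertex and an \emph{edge} is an edge with no univalent end. The \emph{degree} is the number of vertices.

For a vector space $E$, let $\J(E)$ be the space spanned by diagrams with legs colored by $E$, modulo the AS, IHX and multilinearity relations. A diagram with a \emph{tadpole}, that is, an edge whose two ends coincide, is zero by AS. The non-empty connected diagrams span $\C(E)=\bigoplus_k\C_k(E)$, and $\C_{k,l}(E)\subset \C_k(E)$ is spanned by those with first Betti number $l$. Such a diagram has $k+2-2l$ legs.

We write $(x\,y\,z)$ for the \emph{tripod} with colors $x,y,z$ in this cyclic order, so that $\C_1(H)=\Lambda^3H$. In degree $2$, we obtain three diagrams by gluing the legs that carry the same symbol $e$, $f$ or $h$:
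\begin{itemize}
\item $\sH(x,y|z,w)$ from $(x\,y\,e)$ and $(z\,w\,e)$;
\item $\sO(x,y)=\sO(y,x)$ from $(x\,e\,f)$ and $(y\,e\,f)$;
\item $\Theta$ from two copies of $(e\,f\,h)$.
\end{itemize}
The first one is antisymmetric in each pair of colors and satisfies $\sH(x,y|z,w)=\sH(z,w|x,y)$. The IHX relation reads
\begin{equation}\label{ihx}
\sH(x,y|z,w)+\sH(y,z|x,w)+\sH(z,x|y,w)=0 .
\end{equation}

Let $\langle-,-\rangle$ be the bilinear form on $H$ such that $\langle a_i,b_i\rangle=1$ and which is zero on all other ordered pairs of basis vectors. Then $\omega(u,v)=\langle u,v\rangle-\langle v,u\rangle$. The product $D\star D'$ is the sum of all ways of gluing some legs of $D$ to some legs of $D'$, each gluing being weighted by $\langle-,-\rangle$. In other words, one glues $a_i$-legs of the left factor to $b_i$-legs of the right factor. This is the associative product of \cite{chm}, whose unit $1$ is the empty diagram. The space $\C(H)$ is a Lie subalgebra for the commutator.

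For a tree $T$, let $\eta(T)$ be the derivation
\[ h\longmapsto\sum_{\ell}\omega(\operatorname{col}(\ell),h)\,T^\ell . \]
Here $\ell$ runs over the legs and $T^\ell$ is the Lie word obtained by rooting $T$ at $\ell$, a vertex $(\mathrm{root}\ v\ w)$ being read as $[v,w]$. This gives the classical isomorphism $\C_{k,0}(H)\simeq D_k(H)$, through which we view derivations as combinations of trees. Extended by zero on diagrams with loops, $\eta:\C(H)\to\bigoplus_k D_k(H)$ is a Lie homomorphism.

Let $p:\J(H)\to\J(B)$ be the map which sets all the $a_i$ to zero. An $A$-colored leg of a right factor is never glued, so \emph{$\Ker(p)$ is a left ideal}.

\subsection{A diagrammatic description of $\operatorname{Im}(\tau_k)$}

In degree one, we know from \cite{joh}, \cite[Lemma 2.5]{mor} and \cite[Proposition 6.2]{faes} that, for $g\geq 3$,
\begin{equation}\label{degone}
\fm_1=\Lambda^3H,\quad \fm_1(\A)=A\wedge H\wedge H,\quad \fm_1(\B)=B\wedge H\wedge H,\quad \fm_1(\G)=A\wedge B\wedge H .
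\end{equation}
Let $\fs$, $\mathfrak a$, $\mathfrak b$ and $\mathfrak g$ be the Lie subalgebras of $\C(H)$ generated by these four spaces, in this order. We quote two more results. Put $\mathfrak t_k:=(\Gamma_k\I/\Gamma_{k+1}\I)\otimes\Q$.

\begin{theorem}[\cite{joh,hain,krw,nw}]\label{comparison}
Let $k\geq1$ and $g\geq3k$. The map $\mathfrak t_k\to\fm_k$ induced by $\tau_k$ is surjective. It is injective if $k\neq2$, and its kernel has dimension $1$ if $k=2$.
\end{theorem}

The case $k=1$ is Johnson's. Surjectivity and the case $k=2$ are in \cite{hain}. Injectivity for $k\geq3$ is \cite[Theorem 1]{nw}, where it is stated for the quotient of $\bigoplus_k\mathfrak t_k$ by the central line in degree $2$. It had been proved in \cite{krw} up to trivial $\operatorname{Sp}(H)$-summands.

\begin{theorem}[Cheptea--Habiro--Massuyeau]\label{lmo}
There is a homomorphism $Z$ from $\I$ to the group of units of the degree completion of $(\J(H),\star)$ such that
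\begin{enumerate}
\item[\rm(i)] $Z(f)=1+\tau_1(f)+(\text{terms of degree}\geq2)$ for all $f\in\I$;
\item[\rm(ii)] $p(Z(f))=1$ for all $f\in\A\cap\I$.
\end{enumerate}
\end{theorem}

The map $Z$ is the $Y$-part of the LMO functor, evaluated on mapping cylinders; see \cite[Section 8]{chm} and \cite[Section 2.3]{hm}. We identify $V$ with the standard cobordism from genus $0$ to genus $g$, so that the colors $i^+$ and $i^-$ of \cite{chm} become $a_i$ and $b_i$. Differences of sign conventions are absorbed by multiplying diagrams by $(-1)^{\#\mathrm{edges}}$ or by $(-1)^{\#\mathrm{vertices}}$. Property (ii) is an instance of functoriality. Indeed, composing $V$ with the mapping cylinder of $f\in\A\cap\I$ gives back the cobordism $V$. The value of the functor on $V$ is the empty diagram, and composing with it deletes the terms that have an $i^+$-colored leg.

By (i), if $f\in\Gamma_k\I$ then $Z(f)-1$ starts in degree $k$. The leading terms define linear maps $z_k:\mathfrak t_k\to\J(H)$, which form a Lie homomorphism with image $\fs$.

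\begin{coroll}\label{lift}
Let $g\geq3k$. Then $z_k:\mathfrak t_k\to\fs_k$ is an isomorphism and $\eta\circ z_k=\tau_k$. The map $\eta:\fs_k\to\fm_k$ is surjective. Its kernel is $0$ if $k\neq2$ and $\Q\Theta$ if $k=2$.
\end{coroll}

\begin{proof}
The Lie homomorphisms $\eta\circ z$ and $\tau$ agree on $\mathfrak t_1$, which generates $\bigoplus_k\mathfrak t_k$. Since $z_k$ is onto $\fs_k$, everything follows from Theorem \ref{comparison}, provided that the non-zero element $\Theta$ belongs to $\fs_2$. This is shown in \cite{hm}, and it is also contained in Lemma \ref{quadratic}(c) below.
\end{proof}

\section{The higher A-traces}\label{sec3}

\subsection{Definition of the traces}

In this section $g\geq 3k$. Set $\overline\C_k(B):=\C_k(B)$ for $k\neq2$, and $\overline\C_2(B):=\C_2(B)/\Q\Theta$.

\begin{definition}
The \emph{total $A$-trace} is the map $\TR^A:\fm_k\to\overline\C_k(B)$ given by
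\[ \TR^A(\eta(x)):=p(x)\qquad\text{for }x\in\fs_k . \]
It is well defined by Corollary \ref{lift}. Its component with $l$ loops is denoted by $\Tr^A_l$.
\end{definition}

To compute $\TR^A(d)$, one writes $d$ as a combination of iterated brackets of tripods, evaluates the same brackets with the product $\star$, and keeps the diagrams colored by $B$ only.

Call \emph{weight} of a diagram colored by basis vectors the number of its $b$-legs minus the number of its $a$-legs. The weight is additive under $\star$, so $\fs_k$ and $\fm_k$ are graded by it. As in \cite{faes}, a tree has \emph{type $l$} if it has $l$ legs in $A$ and all other legs in $B$. In degree $k$ its weight is $k+2-2l$, which is also the weight of $\C_{k,l}(B)$. Hence $\Tr^A_l(d)$ only depends on the type $l$ component of $d$.

\subsection{Formulas for the traces}

The map $\Tr^A_0$ is the projection to $D_k(H/A)$ considered by Levine. To describe $\Tr^A_1$, let $\kappa(D)$ be the sum of all ways of gluing one $a_i$-leg of $D$ to one $b_i$-leg of $D$, for all $i$.

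\begin{propo}
For $d\in\fm_k$, viewed as a combination of trees, $\Tr^A_1(d)=\frac12\,p(\kappa(d))$.
\end{propo}

\begin{proof}
Let $x_l$ be the $l$-loop part of $x\in\fs_k$. We prove that $\kappa(x_0)=2x_1$ by induction on $k$. For a tripod $Y$ we have $\kappa(Y)=0$, since tadpoles vanish. Let $\gamma_r(D,D')$ be the part of $D\star D'$ with $r$ gluings. If $x=[Y,x']$, then
\begin{align*}
x_0&=\gamma_1(Y,x'_0)-\gamma_1(x'_0,Y),\\
x_1&=\gamma_1(Y,x'_1)-\gamma_1(x'_1,Y)+\gamma_2(Y,x'_0)-\gamma_2(x'_0,Y).
\end{align*}
Moreover,
\[ \kappa\gamma_1(D,D')=\gamma_1(\kappa D,D')+\gamma_1(D,\kappa D')+2\gamma_2(D,D')+\mu(D,D'), \]
where $\mu$ performs one gluing in each direction and is therefore symmetric. The terms $\mu$ cancel in $\kappa(x_0)$, and the claim follows.
\end{proof}

For $a\in A$ and $x,y,z\in B$, we find $\kappa\,\sH(a,x|y,z)=\omega(a,y)\sO(x,z)-\omega(a,z)\sO(x,y)$. So in degree $2$, under the identification $\C_{2,1}(B)\simeq S^2B$, the map $\Tr^A_1$ is a non-zero multiple of the trace of \cite[Section 4]{faes}.

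In fact, all the traces with at least one leg can be read directly on the derivation. Let $\J(\uparrow;H)$ be the space of diagrams which may also have univalent vertices on an oriented interval, modulo the additional STU relation. Components without trivalent vertex are allowed if they meet the interval. For a word in the letters $a_i$ and $b_i$, write its letters along the interval. Sum over all ways of joining every letter $a_i$ by a chord to a letter $b_i$ on its right, each letter being used at most once. Turn each unused letter $b_j$ into a segment from the interval to a leg colored by $b_j$. This defines a linear map
\[ W:T(H)\longrightarrow\J(\uparrow;B) \]
on the tensor algebra, and hence on the free Lie algebra. Finally, let $\partial_iD$ be the sum of all ways of attaching one $b_i$-leg of $D$ to an empty interval.

\begin{propo}\label{wick}
Let $k\geq2$ and $d\in\fm_k$. For all $i$, we have $\partial_i\TR^A(d)=-W(d(a_i))$. These equalities determine $\Tr^A_l(d)$ whenever $2l<k+2$.
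\end{propo}

\begin{proof}
Extend $\star$ to $\J(\uparrow;H)$ by concatenating the intervals, and regard $\J(H)$ as the subalgebra of diagrams with an empty interval. For $h\in H$, let $\hat h$ be the segment from the interval to a leg colored by $h$. Let $\Phi:T(H)\to\J(\uparrow;H)$ be the algebra map such that $\Phi(h)=\hat h$. Then $W=p\circ\Phi$. The diagram $c$ made of a single chord is central, by STU. With the appropriate sign convention for STU, we have
\[ \Phi([v,w])=(*\,v\,w)+\omega(v,w)\,c, \]
where $*$ lies on the interval. Besides, for a diagram $D$ in $\C(H)$, the commutator $[D,\hat h]$ is the sum over the legs $\ell$ of $D$ of $\omega(\operatorname{col}(\ell),h)$ times the diagram in which $\ell$ is attached to the interval. Hence the property
\begin{equation}\label{ad}
[x,\hat h]\in\Phi(\eta(x)(h))+\Q c\qquad\text{for all }h\in H
\end{equation}
holds when $x$ is a tripod.

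If $x$ satisfies \eqref{ad}, the Leibniz rule and the centrality of $c$ give $[x,\Phi(u)]=\Phi(\eta(x)(u))$ for every Lie word $u$ of length at least $2$. Consequently, if $x$ and $x'$ satisfy \eqref{ad}, then $[[x,x'],\hat h]=\Phi([\eta(x),\eta(x')](h))$. By induction, $[x,\hat h]=\Phi(\eta(x)(h))$ for all $x\in\fs_k$ with $k\geq2$. We get the formula by taking $h=a_i$ and applying $p$.

By the diagrammatic Poincar\'e--Birkhoff--Witt theorem \cite{bn}, the space of diagrams with one marked leg embeds in $\J(\uparrow;B)$ when this leg is put on the interval. If we color the marked leg of $\partial_iD$ by $b_i$ and sum over $i$, we get $D$ multiplied by its number of legs. This proves the last assertion.
\end{proof}

The only trace not covered by this formula is the one with values in diagrams without legs, which exists for even $k\geq4$. It has to be computed from the definition.

\subsection{Relating the traces with the LMO functor}

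\begin{theorem}\label{vanishing}
For $g\geq3k$, the map $\TR^A$ vanishes on $\tau_k(\A\cap J_k)$.
\end{theorem}

\begin{proof}
Let $f\in\A\cap J_k$. Suppose that $f^n\in\Gamma_j\I$ for some $n\geq1$ and some $j\leq k$; this holds for $j=1$. Let $x\in\fs_j$ be the degree $j$ part of $Z(f^n)$. We have $\eta(x)=\tau_j(f^n)$ by Corollary \ref{lift}, and $p(x)=0$ by Theorem \ref{lmo}(ii).

If $j<k$, then $\eta(x)=0$, so $x$ is a multiple of $\Theta$ (zero unless $j=2$). Hence $x=p(x)=0$. Since $z_j$ is injective, the class of $f^n$ in $\Gamma_j\I/\Gamma_{j+1}\I$ is torsion, and a further power of $f$ lies in $\Gamma_{j+1}\I$. We may therefore take $j=k$, and then $n\,\TR^A(\tau_k(f))=p(x)=0$.
\end{proof}

\begin{rem}
Adding handles maps $\A\cap J_k$ to the corresponding group in higher genus, compatibly with $\tau_k$. Therefore $W(\tau_k(f)(a_i))=0$ for all $f\in\A\cap J_k$ and $k\geq2$, in every genus.
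\end{rem}

\section{Computing $\tau_k(\A\cap J_k)\otimes\Q$}\label{sec4}

\begin{theorem}\label{main}
For all $k\geq1$ and $g\geq3k$, the sequence
\[ 0\longrightarrow\fm_k(\A)\longrightarrow\fm_k\xrightarrow{\ \TR^A\ }\overline\C_k(B)\longrightarrow0 \]
is exact, and $\fm_k(\A)=\eta(\mathfrak a_k)$. In particular, $\Gamma_k(\A\cap\I)\cdot(\A\cap J_{k+1})$ has finite index in $\A\cap J_k$.
\end{theorem}

The theorem will follow from the next statement, whose second equality will serve for the Goeritz group. Its proof is combinatorial and uses neither Theorem \ref{comparison} nor Theorem \ref{lmo}.

\begin{propo}\label{algebraic}
For $g\geq3k$, we have
\[ \fs_k\cap\Ker(p)=\mathfrak a_k,\qquad \mathfrak b_k\cap\Ker(p)=\mathfrak g_k,\qquad p(\fs_k)=\C_k(B). \]
\end{propo}

\subsection{Cutting diagrams into tripods}

We prove the first two equalities together, by considering two cases:
\[ \text{(I)}\quad(\mathfrak p,\mathfrak q)=(\fs,\mathfrak a),\qquad\qquad\text{(II)}\quad(\mathfrak p,\mathfrak q)=(\mathfrak b,\mathfrak g). \]
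A \emph{basic tripod} is a tripod colored by basis vectors which, in case (II), has at least one $b$-leg. The basic tripods span $\mathfrak p_1$, and those with an $a$-leg span $\mathfrak q_1$. Let $U(\mathfrak p)$ be the enveloping algebra, and consider the graded left module
\[ M:=U(\mathfrak p)/U(\mathfrak p)\mathfrak q_1=U(\mathfrak p)/U(\mathfrak p)\mathfrak q . \]
Its part $M_k$ is spanned by the classes of the \emph{words} $Y_k\cdots Y_1$ in basic tripods. Since $\Ker(p)$ is a left ideal containing $\mathfrak q_1$, we have a linear map
\[ \bar p:M\longrightarrow\J(B),\qquad Y_k\cdots Y_1\longmapsto p(Y_k\star\cdots\star Y_1). \]

\begin{propo}\label{module}
In both cases, $\bar p$ is injective on $M_k$ for $g\geq3k$.
\end{propo}

We shall construct an inverse. A diagram $D$ of degree $k$, with legs colored by vectors $b_j$, is \emph{admissible} if we are in case (I), or if each of its components has a leg. Suppose that $D$ is admissible and has no tadpole. Order its vertices as $v_1,\dots,v_k$, and label its edges by pairwise distinct indices which do not appear on the legs. Cut each edge. If its label is $i$, color the half at the earlier vertex by $b_i$ and the half at the later vertex by $a_i$. Each $v_r$ becomes a tripod $Y_r$. If all these tripods are basic, we call the word $Y_k\cdots Y_1$ a \emph{presentation} of $D$. There is exactly one way to glue all its $a$-legs, so
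\begin{equation}\label{pres}
\bar p(Y_k\cdots Y_1)=D .
\end{equation}

Presentations exist. If $D$ has $e$ edges, it has $3k-2e$ legs, so at least $2e$ indices are available as labels. In case (I) any order is allowed. In case (II) the last vertex must carry a leg, and any vertex $v$ with a leg can be last. This follows by induction, because the diagram $D\smallsetminus v$, in which the edges leading to $v$ have become legs, is again admissible.

\subsection{Relations in degree two}

Let $I\subset\{1,\dots,g\}$. Let $N_I\subset\mathfrak p_2$ be spanned by the brackets $[Y,Y']$ of two basic tripods, each of which has a leg in $\{a_i\mid i\in I\}$. We write $\equiv$ for equality modulo $N_I$. A family of basis vectors is \emph{inert} if it does not contain both $a_j$ and $b_j$ for any $j$. The tree parts of the relations below are of the kind used in \cite{mor}, \cite{pit} and \cite[Section 5]{faes}.

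\begin{lemma}\label{quadratic}
Suppose that $|I|\geq6$. In each statement, the colors among $x,y,z,w$ that appear form an inert family, and $i,j,l$ are distinct elements of $I$ which are not indices of these colors.
\begin{enumerate}
\item[\rm(a)] $[(x\,y\,a_i),(z\,w\,b_i)]=\sH(x,y|z,w)$.
\item[\rm(b)] Modulo $N_I$, the element $[(x\,a_i\,a_j),(y\,b_i\,b_j)]$ is independent of $(i,j)$ and symmetric in $x,y$. Moreover, $\sH(a_i,b_i|x,y)\equiv0$.
\item[\rm(c)] In case {\rm(I)}, $[(a_i\,a_j\,a_l),(b_i\,b_j\,b_l)]\equiv\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) only one gluing is possible. For (b), put $T_i(x,y):=\sH(x,a_i|y,b_i)$. We compute
\begin{align*}
[(x\,a_i\,a_j),(y\,b_i\,b_j)]&=T_i(x,y)+T_j(x,y)+\sO(x,y),\\
[(x\,a_i\,b_j),(y\,b_i\,a_j)]&=T_j(y,x)-T_i(x,y).
\end{align*}
The second bracket lies in $N_I$, so $T_i(x,y)\equiv T_j(y,x)$ whenever $i\neq j$. At least three indices are available, hence all the elements $T_i(x,y)$ and $T_i(y,x)$ are congruent to each other. This gives the first assertion. The second one follows too, since $\sH(a_i,b_i|x,y)=T_i(x,y)-T_i(y,x)$ by \eqref{ihx}.

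For (c), put $S_{ij}:=\sH(a_i,a_j|b_i,b_j)$, $R_{ij}:=\sH(a_i,b_j|b_i,a_j)$ and $O_i:=\sO(a_i,b_i)$. The first two are symmetric in $i,j$. With a fourth index $n\in I$, we have
\begin{align*}
[(a_i\,a_j\,a_l),(b_i\,b_j\,b_l)]&=S_{ij}+S_{il}+S_{jl}+O_i+O_j+O_l+\Theta,\\
[(a_i\,a_j\,b_l),(b_i\,b_j\,a_l)]&=R_{il}+R_{jl}+O_l-S_{ij},\\
[(a_i\,b_i\,a_n),(a_j\,b_j\,b_n)]&=\sH(a_i,b_i|a_j,b_j)=S_{ij}-R_{ij}.
\end{align*}
The last two brackets lie in $N_I$, for every permutation of $i,j,l$. Hence $O_l\equiv S_{ij}-S_{il}-S_{jl}$, and summing over cyclic permutations gives $O_i+O_j+O_l\equiv-(S_{ij}+S_{il}+S_{jl})$.
\end{proof}

\subsection{Proof of Proposition \ref{module}}

We argue by induction on $k$. For $k=1$ we have $M_1=\mathfrak p_1/\mathfrak q_1=\Lambda^3B$. Let $k\geq2$ and $g\geq3k$, and assume that $\bar p$ is injective on $M_{k-1}$.

The following observation lets us apply Lemma \ref{quadratic}. Write a word of length $k$ as $YY'm$, where $m$ has length $k-2$, and let $I$ be the set of indices that do not occur in $m$. Then $|I|\geq g-3(k-2)\geq6$. If a basic tripod $Y''$ has a leg $a_i$ with $i\in I$, then $\bar p(Y''m)=0$, so $Y''m=0$ in $M$ by induction. It follows that, in $M$,
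\begin{equation}\label{local}
N_I\,m=0,\qquad\text{and}\qquad YY'm=[Y,Y']\,m\quad\text{if $Y$ has a leg $a_i$ with $i\in I$.}
\end{equation}
Below, $I$ always has this meaning.

\medskip
\noindent\textbf{Step 1.} \emph{All the presentations of a diagram $D$ have the same class in $M_k$.}

Let $v$ be the last vertex of a presentation $Y_k\cdots Y_1$. The word $Y_{k-1}\cdots Y_1$ presents $D\smallsetminus v$. By \eqref{pres} and induction, its class only depends on this colored diagram. So the class of the presentation only depends on $v$ and on the labels of the edges at $v$.

Consider next a presentation $YY'm$ whose last two vertices are joined by $r\geq1$ edges. The labels of these edges belong to $I$. The other colors of $Y$ and $Y'$ are colors of legs of $D$, or vectors $a_j$ where $j$ labels another edge, so they form an inert family. Up to signs that only depend on the cyclic orders, $[Y,Y']$ is therefore the bracket in (a), (b) or (c) of Lemma \ref{quadratic}, according as $r=1$, $2$ or $3$. (The value $r=3$ does not occur in case (II).) By the lemma and \eqref{local}, the class of the presentation does not change under the following operations:
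\begin{itemize}
\item replacing the label of one of these $r$ edges by an unused index;
\item exchanging the last two vertices, when the result is again a presentation.
\end{itemize}
The second assertion also holds for $r=0$, since $Y$ and $Y'$ then commute.

Any neighbor of the last vertex $v$ has a leg in $D\smallsetminus v$, so it can be put just before $v$. Hence we may replace the label of any edge of $D$ by an unused index. If $D$ has $e\geq1$ edges, at least $2e\geq e+1$ indices are available, so any two labelings are related by such changes. Finally, if two vertices are both allowed to be last, we can put them in the last two positions in either order. This completes Step 1.

We denote the common class by $[D]$, and we set $[D]:=0$ if $D$ is admissible and has a tadpole.

\medskip
\noindent\textbf{Step 2.} \emph{The classes $[D]$ satisfy the AS and IHX relations.}

The AS relation holds because tripods are antisymmetric. Consider an IHX relation $D_1+D_2+D_3=0$ between admissible diagrams. They differ as in \eqref{ihx} near an edge joining two vertices $v,v'$, and $x,y,z,w$ now stand for the four adjacent half-edges. If there is a tadpole at another vertex, the three classes are zero. If two of $x,y,z,w$ are the halves of one edge, then one of the diagrams has a tadpole and the other two cancel by AS. So we may assume that there is no tadpole.

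Suppose that we are in case (I), or that one of $x,y,z,w$ leads to a leg. We present the three diagrams with $v,v'$ in the last two positions, with the same labels and with the same word $m$. In case (II), the last vertex is the one carrying that leg. By \eqref{local} and Lemma \ref{quadratic}(a), the sum $[D_1]+[D_2]+[D_3]$ is the left-hand side of \eqref{ihx} applied to $m$, so it is zero.

Otherwise, some vertex $u\neq v,v'$ carries a leg. We put it last and use the same labels in the three diagrams. The sum is then $Y(m_1+m_2+m_3)$, where $m_s$ presents $D_s\smallsetminus u$. By IHX we have $\bar p(m_1+m_2+m_3)=0$, and we conclude by induction.

\medskip
The admissible diagrams of degree $k$ span a direct summand $F_k$ of $\J(B)$, defined by the AS and IHX relations between them. We have thus built a linear map $\sigma:F_k\to M_k$, $D\mapsto[D]$, and $\bar p\circ\sigma$ is the identity by \eqref{pres}. It remains to prove that $\sigma$ is onto. We call a word \emph{generic} if no basis vector occurs twice in it.

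\medskip
\noindent\textbf{Step 3.} \emph{A generic word is either a presentation or zero in $M_k$.}

A generic word is a presentation exactly when, for each of its legs $a_i$, the vector $b_i$ occurs in a tripod strictly to the right. If this fails, its image under $\bar p$ is zero.

Let $YY'm$ be a generic word which is not a presentation. If $Y'm$ is not a presentation, it is zero by induction. So assume that $Y'm$ is a presentation. Then $Y$ has a leg $a_n$ such that $b_n$ does not occur in $Y'm$. We have $n\in I$, so by \eqref{local} it suffices to show that $[Y,Y']\equiv0$.

If $a_j$ occurs in $Y'$, then $b_j$ occurs in $m$, hence neither in $Y$ nor in $Y'$. So the only possible gluings join a leg $a_i$ of $Y$ to a leg $b_i$ of $Y'$. There are $r\leq2$ such indices $i$, and they belong to $I$. If $r=0$, then $[Y,Y']=0$.

If $r=1$, then up to signs $Y=(a_n\,x\,a_i)$ and $Y'=(y\,z\,b_i)$, so $[Y,Y']=\sH(a_n,x|y,z)$. When $x=b_n$, this lies in $N_I$ by Lemma \ref{quadratic}(b). When $x\neq b_n$, the family $a_n,x,y,z$ is inert, and \eqref{ihx} together with Lemma \ref{quadratic}(a) gives
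\[ \sH(a_n,x|y,z)=-[(x\,y\,a_i),(a_n\,z\,b_i)]-[(x\,z\,a_i),(y\,a_n\,b_i)] . \]
These four tripods are basic: in case (II), $x$ is one of the $b_j$ because $Y$ is basic. Each of them has a leg $a_i$ or $a_n$, so the right-hand side lies in $N_I$.

If $r=2$, then up to signs $Y=(a_n\,a_i\,a_j)$ and $Y'=(y\,b_i\,b_j)$, and we are in case (I). The symmetry in Lemma \ref{quadratic}(b) gives
\[ [Y,Y']\equiv[(y\,a_i\,a_j),(a_n\,b_i\,b_j)]\equiv0 . \]

\medskip
\noindent\textbf{Step 4.} \emph{The class of every word lies in $\operatorname{Im}(\sigma)$.}

For $r\neq s$, let $E_{rs}$ be the endomorphism of $H$ which sends $b_s$ to $b_r$, $a_r$ to $-a_s$, and the other basis vectors to $0$. It satisfies $\langle E_{rs}u,v\rangle+\langle u,E_{rs}v\rangle=0$, so it acts on $(\J(H),\star)$ as a derivation. It preserves $\mathfrak p_1$ and $\mathfrak q_1$, so it acts on $M_k$.

We claim that $E_{rs}$ preserves $\operatorname{Im}(\sigma)$. If $D$ has a presentation whose labels avoid $r$ and $s$, then $E_{rs}$ only changes the colors of legs of $D$, and we get a sum of presentations. As at least $2e$ indices are available for the $e$ labels, such a presentation exists unless $e=1$ and $r,s$ are the only available indices. In that case the $3k-2$ legs have distinct colors. We label the edge by $s$. Then $E_{rs}$ turns the presentation into a generic word, and Step 3 applies. This proves the claim.

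We now use descending induction on the number $\nu\leq3k$ of distinct indices in a word $X$. If $X$ is generic, in particular if $\nu=3k$, we apply Step 3. Otherwise $\nu<3k\leq g$, and some index $n$ does not occur in $X$. Suppose that $a_i$ occurs at least twice, and let $X'$ be obtained by replacing one occurrence by $a_n$. Then
\[ E_{ni}X'=-X+\sum X'', \]
where each $X''$ is obtained from $X'$ by replacing one $b_i$ by $b_n$. The words $X'$ and $X''$ involve $\nu+1$ indices, so their classes lie in $\operatorname{Im}(\sigma)$. By the claim, so does the class of $X$. If $b_i$ occurs at least twice, we replace one occurrence by $b_n$ and use $E_{in}$ in the same way. This ends the proof of Proposition \ref{module}.\qed

\subsection{Proof of Theorem \ref{main} and consequences}

\begin{proof}[Proof of Proposition \ref{algebraic}]
Let $x\in\mathfrak p_k$. By Proposition \ref{module}, $p(x)=0$ if and only if $x\in U(\mathfrak p)\mathfrak q$. The Poincar\'e--Birkhoff--Witt theorem gives $\mathfrak p\cap U(\mathfrak p)\mathfrak q=\mathfrak q$. This proves the first two equalities.

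For the third one, let $D$ be a connected diagram without tadpole, colored by vectors $b_j$. Choose a presentation, in case (I), in which every vertex except the first has an earlier neighbor. Then $Y_2,\dots,Y_k$ lie in the left ideal $\Ker(p)$. In the expansion of $[Y_k,[\dots,[Y_2,Y_1]\dots]]$, the only product that ends with $Y_1$ is $Y_k\star\cdots\star Y_1$. Therefore
\begin{equation}\label{onto}
p\big([Y_k,[\dots,[Y_2,Y_1]\dots]]\big)=D .
\end{equation}
Such diagrams span $\C_k(B)$.
\end{proof}

For diagrams without legs, a surjection of this kind was first constructed by Garoufalidis and Levine \cite{gl}.

\begin{proof}[Proof of Theorem \ref{main}]
The Johnson homomorphisms form a Lie homomorphism, so \eqref{degone} shows that $\eta(\mathfrak a_k)$ is spanned by $\tau_k(\Gamma_k(\A\cap\I))$. With Theorem \ref{vanishing}, we get
\[ \eta(\mathfrak a_k)\subset\fm_k(\A)\subset\Ker(\TR^A). \]
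Conversely, let $x\in\fs_k$ be such that $\TR^A(\eta(x))=0$. After subtracting a multiple of $\Theta$ if $k=2$, we have $p(x)=0$, hence $x\in\mathfrak a_k$ by Proposition \ref{algebraic}. So the three spaces coincide. The same proposition shows that $\TR^A$ is onto. The last assertion follows because $(\A\cap J_k)/(\A\cap J_{k+1})\simeq\tau_k(\A\cap J_k)$ is a finitely generated abelian group.
\end{proof}

Levine's obstruction and the traces of \cite{faes,faes2,riba} all vanish on trees of type at least $2$. The next corollary, with $l=2$, shows that they do not characterize $\tau_k(\A\cap J_k)$ inside $\operatorname{Im}(\tau_k)$ for any $k\geq4$.

\begin{coroll}\label{types}
Let $k\geq2$, $g\geq3k$ and $l\geq 0$.
\begin{enumerate}
\item[\rm(i)] If $2l>k+2$, every element of $\fm_k$ of type $l$ belongs to $\fm_k(\A)$.
\item[\rm(ii)] If $2l<k+2$, an element $d\in\fm_k$ of type $l$ belongs to $\fm_k(\A)$ if and only if $W(d(a_i))=0$ for all $i$.
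\item[\rm(iii)] If $2l\leq k$, or if $2l=k+2$ and $k\geq4$, then $\operatorname{Im}(\tau_k)$ contains an element of type $l$ which has no non-zero multiple in $\tau_k(\A\cap J_k)$.
\end{enumerate}
\end{coroll}

\begin{proof}
The total trace of an element of type $l$ is its trace $\Tr^A_l$. This gives (i), as $\C_{k,l}(B)=0$ in that case, and it gives (ii) by Proposition \ref{wick}. For (iii), it suffices to check that $\C_{k,l}(B)\neq0$. We use the weight system of $\mathfrak{so}_3=(\Q^3,\times)$, the colors being evaluated through a surjection $B\to\Q^3$. It is non-zero on $\Theta$. It is also non-zero on a suitably colored tree of any degree, including a single segment, because there are non-zero iterated cross products of any length. Inserting a bubble $\sO$ adds two vertices and one loop, and multiplies the value by $\pm2$. We insert $l$ bubbles in a tree of degree $k-2l$, or $l-2$ bubbles in $\Theta$.
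\end{proof}

\begin{example}
For $g\geq 12$, consider the element of $\tau_4(\Gamma_4\I)$ given by
\[ d=\eta\big([(b_1\,a_5\,a_6),[(a_4\,b_5\,b_6),[(b_4\,a_2\,a_3),(b_1\,b_2\,b_3)]]]\big). \]
It has type $2$. By \eqref{onto}, $\Tr^A_2(d)$ is a chain of two bubbles with both legs colored by $b_1$. This diagram is not zero, so no non-zero multiple of $d$ comes from the handlebody group.
\end{example}

Let us return to Levine's question. His group $L_k$ consists of the mapping classes which act as the identity on $A$ and which send $\Ker(\pi\to\pi_1(V))$ to a subgroup whose image in $\pi_1(V)$ lies in $\Gamma_{k+1}\pi_1(V)$. He proved that $L_\infty:=\bigcap_kL_k$ is contained in $\A$, and he asked whether $L_k=J_k\cdot L_\infty$. This holds for $k\leq2$ \cite{lev} and fails for $k=3$ \cite{faes}.

\begin{coroll}
Let $k\geq3$ and $g\geq3k$. Then
\[ \frac{\fm_k\cap\Ker\big(D_k(H)\to D_k(H/A)\big)}{\fm_k(\A)}\simeq\bigoplus_{l\geq1}\C_{k,l}(B), \]
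and $L_{k+1}\neq J_{k+1}\cdot L_\infty$.
\end{coroll}

\begin{proof}
The isomorphism follows from Theorem \ref{main}, since the numerator is $\Ker(\Tr^A_0)$. By Corollary \ref{types}(iii), there is $f\in J_k$ such that $\tau_k(f)$ has type $1$ and is not in $\tau_k(\A\cap J_k)$. Each $\tau_k(f)(a_i)$ vanishes in the free Lie algebra on $H/A$. So $f$ sends the meridians into $\Gamma_{k+2}\pi_1(V)$, which means that $f\in L_{k+1}$. If we had $f=f'f''$ with $f'\in J_{k+1}$ and $f''\in L_\infty$, then $f''$ would be an element of $\A\cap J_k$ with $\tau_k(f'')=\tau_k(f)$.
\end{proof}

\section{Computing $\tau_k(\G\cap J_k)\otimes\Q$}\label{sec5}

Let $p':\J(H)\to\J(A)$ be the map which sets all the $b_i$ to zero, and define $\TR^B:\fm_k\to\overline\C_k(A)$ by $\TR^B(\eta(x))=p'(x)$. The traces $\TR^A$ and $\TR^B$ have the same component in the space $\overline\C_k(0)$ of connected diagrams without legs. We denote this component by $\varepsilon$. As before, the bar means that $\Theta$ is set to zero when $k=2$.

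\begin{theorem}\label{goeritz}
For all $k\geq1$ and $g\geq3k$, we have
\[ \fm_k(\G)=\fm_k(\A)\cap\fm_k(\B)=\Ker(\TR^A)\cap\Ker(\TR^B)=\eta(\mathfrak g_k). \]
In particular, $\Gamma_k(\G\cap\I)\cdot(\G\cap J_{k+1})$ has finite index in $\G\cap J_k$.
\end{theorem}

\begin{proof}
Exchanging $a_i$ and $b_i$ for all $i$ defines an anti-automorphism of $(\J(H),\star)$. It preserves $\fs$ and exchanges $\mathfrak a$ with $\mathfrak b$, and $p$ with $p'$. Proposition \ref{algebraic} thus gives $\fs_k\cap\Ker(p')=\mathfrak b_k$, and so $\Ker(\TR^B)=\eta(\mathfrak b_k)$. Since $\B$ is conjugate to $\A$, Theorem \ref{main} shows that $\fm_k(\B)$ is spanned by iterated brackets of elements of $\fm_1(\B)$. Hence $\fm_k(\B)=\eta(\mathfrak b_k)=\Ker(\TR^B)$, which proves the middle equality.

By \eqref{degone}, the space $\eta(\mathfrak g_k)$ is spanned by $\tau_k(\Gamma_k(\G\cap\I))$. Therefore
\[ \eta(\mathfrak g_k)\subset\fm_k(\G)\subset\fm_k(\A)\cap\fm_k(\B). \]
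Let $d$ belong to the last space, and write $d=\eta(x)=\eta(y)$ with $x\in\mathfrak a_k$ and $y\in\mathfrak b_k$. By Corollary \ref{lift}, $x-y$ is a multiple of $\Theta$. Since $p(x)=0$ and $p'(y)=0$, neither $x$ nor $y$ has a term without legs, so $x=y$. Thus $y\in\mathfrak b_k\cap\Ker(p)$, which is $\mathfrak g_k$ by Proposition \ref{algebraic}. The statement about the index follows as in Theorem \ref{main}.
\end{proof}

We finish with the sum of the two images. The equality $\operatorname{Im}(\tau_k)=\tau_k(\A\cap J_k)+\tau_k(\B\cap J_k)$ was proved by Morita \cite{mor} for $k=1$ and by Pitsch \cite{pit} for $k=2$, in order to push gluing maps of homology spheres down the Johnson filtration. The behavior of finite type invariants of low degree along this filtration is studied in \cite{pr}. We can measure the rational defect of this equality in all degrees.

\begin{coroll}
For $g\geq3k$, the map $\varepsilon$ induces an isomorphism
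\[ \fm_k\big/\big(\fm_k(\A)+\fm_k(\B)\big)\simeq\overline\C_k(0). \]
Hence $\tau_k(\A\cap J_k)+\tau_k(\B\cap J_k)$ has finite index in $\operatorname{Im}(\tau_k)$ if and only if $k$ is odd or $k=2$.
\end{coroll}

\begin{proof}
The map $\varepsilon$ is onto by Theorem \ref{main}, and it vanishes on $\fm_k(\A)$ and on $\fm_k(\B)$. Conversely, let $d\in\Ker(\varepsilon)$, and decompose it according to the weight. The components of negative weight are killed by $\TR^A$, and those of positive weight by $\TR^B$. On the component of weight zero, both traces are equal to $\varepsilon(d)=0$. So $d\in\fm_k(\A)+\fm_k(\B)$. Finally, a trivalent graph has an even number of vertices, the space $\C_2(0)$ is spanned by $\Theta$, and $\C_k(0)\neq0$ for even $k\geq4$ by the proof of Corollary \ref{types}.
\end{proof}

\end{document}
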